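\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Fl}{{{\mathbb F}\ell_3}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Real enumerative geometry in every Lie type]{Real enumerative geometry for\\ flag manifolds of every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Sottile's method of Schubert induction on flag manifolds to allow multiplicities, and obtain an exact count of real solutions. We use it to show that on every flag manifold of every split simple group, a Schubert problem with two arbitrary conditions and any number of divisors can have all of its solutions real. In types $A$, $D$, and $E$ the divisors may be replaced by any conditions of codimension at most $2$. Except in type $G_2$, the same holds for rational curves of every degree.
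\end{abstract}

\maketitle

\section*{Introduction}

A Schubert problem on a flag manifold $G/P$ asks for the points common to general translates of Schubert varieties whose codimensions sum to $\dim G/P$. The number of complex solutions does not depend on the translates, but the number of real solutions does. The problem is \emph{fully real} if some real translates meet transversally and only in real points. Fulton~\cite{Fu} asked how many solutions to an enumerative problem can be real, and Schubert problems have been the main testing ground for his question.

Sottile~\cite{So00} introduced Schubert induction and proved with it that problems with one arbitrary condition and any number of divisors are fully real on the flag manifolds of $SL_n$ and on the maximal orthogonal Grassmannians. He had earlier treated divisor conditions on rational curves in Grassmannians~\cite{SoQ}. The method needs the coefficients in Chevalley's formula to be $0$ or $1$. In general they can be as large as $6$, and already on the Lagrangian Grassmannian his construction gives no real solutions. Later work removed the restriction on the conditions for particular manifolds. Vakil~\cite{Va} proved that every Schubert problem on a Grassmannian is fully real, and Mukhin, Tarasov, and Varchenko~\cite{MTV} proved that real osculating flags always suffice. Purbhoo found analogs of their theorem for the orthogonal Grassmannian~\cite{P1} and, with nonisotropic flags, for the Lagrangian Grassmannian~\cite{P2}. Further results and conjectures in type $A$ are in~\cite{EGSV,KP,RSSS}.

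We remove the restriction on the manifold.

\begin{thmA}
Let $G$ be a simple algebraic group split over $\R$, and let $G/P$ be any of its flag manifolds. Put $c(G)=2$ in types $A$, $D$, $E$, and $c(G)=1$ otherwise.
\begin{enumerate}
\item A Schubert problem on $G/P$ is fully real if all but at most two of its conditions have codimension at most $c(G)$.
\item Unless $G$ has type $G_2$, the same is true for the problem of counting maps $\PP^1\to G/P$ of any given degree that satisfy such conditions at fixed points of\/ $\PP^1$.
\end{enumerate}
\end{thmA}

For example, the adjoint variety of $E_8$ contains $57$ real Schubert divisors that meet in $126{,}937{,}516{,}885{,}200$ points, all real. The main new cases are the exceptional groups and the conditions of codimension $2$.

We first show that the number of real solutions produced by Schubert induction is a sum over chains in the Bruhat order of products of \emph{real multiplicities}. These count real points on torus-stable curves and surfaces. We then make all these points real by degenerating along root subgroups. Such degenerations underlie Vakil's work~\cite{Va} and are the geometric shifts of Knutson~\cite{Kn}. The key observation is that, outside type $G_2$, shifting a curve along a \emph{short} root never creates a multiple component. We treat divisors, conditions of codimension $2$, and rational curves in turn, and close with what we have not been able to prove.

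\section{Schubert Induction with Multiplicities}

We may assume that $G$ is simply connected. Fix a split maximal torus $T$, opposite Borel subgroups $B=TU^+$ and $B^-=TU^-$, and a parabolic subgroup $P\supset B$. Set $X=G/P$. We identify a variety with its set of complex points, and call a subvariety \emph{real} if it is stable under complex conjugation.

We identify the $T$-fixed points $v$ of $X$ with minimal coset representatives in the Weyl group, and write $|v|$ for the length. The Schubert variety $X_v=\overline{Bv}$ has dimension $|v|$, and $X^v=\overline{B^-v}$ has codimension $|v|$. The \emph{Richardson variety} $X^v\cap X_w$ is nonempty exactly when $v\leq w$. It is then irreducible of dimension $|w|-|v|$, and the cells $B^-v$ and $Bw$ meet transversally~\cite{Ri}.

For each $v$ there are subgroups $U_v^\pm\subset U^\pm$, each a product of root subgroups, such that $(a,b)\mapsto abv$ is an isomorphism from $U_v^+\times U_v^-$ onto an open neighborhood $O_v$ of $v$. Thus $O_v$ is an affine space with real coordinates that are $T$-eigenfunctions whose weights are roots. In this chart $Bv$ is given by $b=1$ and $B^-v$ by $a=1$.

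Fix a cocharacter $\tau\colon\C^\times\to T$ that pairs positively with every positive root. For $x=abv$ and $x'=a'b'v$, the equation $x'=\tau(\epsilon)x$ reads
\begin{equation}\label{eq:glue}
 a'\ =\ \tau(\epsilon)\,a\,\tau(\epsilon)^{-1},\qquad
 b\ =\ \tau(\epsilon)^{-1}\,b'\,\tau(\epsilon).
\end{equation}
These equations are polynomial in $\epsilon$. At $\epsilon=0$ they become $a'=b=1$, that is, $x\in Bv$ and $x'\in B^-v$. This is the local form of the well-known degeneration of the diagonal to $\bigcup_v X_v\times X^v$ (see~\cite{Br}).

A real subvariety $Y\subset X$ of codimension $c$ is in \emph{general position} if it misses every Richardson variety of dimension less than $c$ and meets those of dimension $c$ transversally. When $|w|-|v|=c$, its \emph{real multiplicity} $m_Y(v,w)$ is the number of real points in $Y\cap X^v\cap X_w$.

\begin{thm}\label{thm:induction}
Let $Y_1,\ldots,Y_r$ be real subvarieties in general position, of codimensions $c_1,\ldots,c_r$. There is an $\epsilon_0>0$ with the following property. If $t_1,\ldots,t_r\in\R^\times$ satisfy $|t_j/t_{j+1}|<\epsilon_0$ and if $|w|-|u|=c_1+\cdots+c_r$, then
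\begin{equation}\label{eq:int}
 X^u\cap X_w\cap\tau(t_1)Y_1\cap\cdots\cap\tau(t_r)Y_r
\end{equation}
is transverse, and its number of real points is
$$
 \sum\ \prod_{j=1}^r m_{Y_j}(v_{j-1},v_j).
$$
The sum is over all chains $u=v_0\leq v_1\leq\cdots\leq v_r=w$ with $|v_j|-|v_{j-1}|=c_j$.
\end{thm}

\begin{proof}
Put $\epsilon_j=t_j/t_{j+1}$. Setting $x_j=\tau(t_j)^{-1}x$ identifies the points $x$ of~\eqref{eq:int} with the solutions $(x_1,\ldots,x_r)\in X^r$ of
\begin{equation}\label{eq:system}
 x_1\in X^u,\qquad x_r\in X_w,\qquad x_j\in Y_j,\qquad x_{j+1}=\tau(\epsilon_j)x_j.
\end{equation}
Call $p=(p_1,\ldots,p_r)$ a \emph{broken solution} if $p_j\in Y_j\cap X^{v_{j-1}}\cap X_{v_j}$ for all $j$, for some chain as in the theorem. The boundary of a Richardson variety is a union of smaller ones, so general position gives $p_j\in B^-v_{j-1}\cap Bv_j$. Hence $p$ determines its chain, and $p_j,p_{j+1}\in O_{v_j}$.

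Near $p$, write the last equations of~\eqref{eq:system} in the form~\eqref{eq:glue}. When all $\epsilon_j$ vanish, the system separates into the $r$ transverse systems $x_j\in Y_j\cap B^-v_{j-1}\cap Bv_j$. By the implicit function theorem, for all small $\epsilon_j$ the system~\eqref{eq:system} has exactly one solution near $p$, and it is nondegenerate. By uniqueness, this solution is real if and only if $p$ is real.

It remains to show that there are no other solutions when the $\epsilon_j$ are small. Since $X$ is compact, it suffices to show that any limit $p$ of solutions, as all $\epsilon_j\to0$, is a broken solution. For $0<j<r$ define $v_j$ by $p_j\in Bv_j$, and put $v_0=u$ and $v_r=w$. Eventually $x_j=abv_j\in O_{v_j}$ with $a$ bounded, and then
$$
 x_{j+1}\ =\ \bigl(\tau(\epsilon_j)a\tau(\epsilon_j)^{-1}\bigr)\cdot\tau(\epsilon_j)bv_j.
$$
The first factor tends to $1$ and the second lies in $X^{v_j}$, so $p_{j+1}\in X^{v_j}$. Thus $p_j\in Y_j\cap X^{v_{j-1}}\cap X_{v_j}$ for every $j$, and general position gives $|v_j|-|v_{j-1}|\geq c_j$. Summing over $j$ shows that these are all equalities.
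\end{proof}

\begin{rem}
Families of the form $\tau(t)Y$ were used by Sottile in~\cite{So03}, and the osculating families of~\cite{So00} have this form. If no intersection $Y_j\cap X^v\cap X_w$ of expected dimension zero has more than one point, we recover the conclusion of~\cite[Thm.~1.1]{So00}. In general an odd multiplicity has positive real multiplicity, so our formula refines the lower bound of~\cite[Thm.~1.5]{So00} for these families. It also shows that the $t_j$ may be taken in geometric progression.
\end{rem}

\section{Degenerations along Root Subgroups}

Fix a Schubert variety $\Omega\subset X$ of codimension $c$. By Kleiman's theorem~\cite{Kl}, a general translate $g\Omega$ misses any given subvariety of dimension less than $c$, and meets a given subvariety $Y$ of dimension $c$ transversally in $[Y]\cdot[\Omega]$ points. Every nonempty open subset of $G(\R)$, in the usual topology, is Zariski dense in $G$ and so contains such general elements.

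Call a finite set $\mathcal Y$ of irreducible real subvarieties of dimension $c$ \emph{fully real for} $\Omega$ if there is a nonempty open subset of $G(\R)$ whose elements $g$ make all points of $Y\cap g\Omega$ real, for every $Y\in\mathcal Y$. Any two conditions of a Schubert problem may be represented by an $X^u$ and an $X_w$. Theorem~\ref{thm:induction} therefore has the following consequence.

\begin{cor}\label{cor:criterion}
Suppose that for each condition $\Omega$ of a Schubert problem, with at most two exceptions, the set of Richardson varieties of dimension $\operatorname{codim}\Omega$ is fully real for $\Omega$. Then the problem is fully real.
\end{cor}

For a root $\alpha$, let $x_\alpha\colon\C\to U_\alpha$ be a real parametrization of its root subgroup, and let $e_\alpha$ be a real root vector. The \emph{$\alpha$-shift} of a cycle $Y$ is the cycle $\lim_{t\to\infty}x_\alpha(t)Y$. It is $T$-stable if $Y$ is, because $T$ normalizes $U_\alpha$.

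\begin{lemma}\label{lem:shift}
Let $A$ be a set of positive roots, and let $\mathcal C$ be the set of all irreducible real $T$-stable subvarieties of $X$ of dimension $c$. Suppose that
\begin{enumerate}
\item[(a)] for $Y\in\mathcal C$ and $\alpha\in A$, the $\alpha$-shift of $Y$ is a sum of distinct members of $\mathcal C$; and
\item[(b)] if $Y\in\mathcal C$ is stable under $U_\alpha$ for all $\alpha\in A$, then $[Y]\cdot[\Omega]\leq1$.
\end{enumerate}
Then every finite subset of $\mathcal C$ is fully real for $\Omega$.
\end{lemma}

\begin{proof}
Start with the sum of the members of the given subset, and keep shifting this cycle by roots $\alpha\in A$ for which it is not $U_\alpha$-stable. This process stops. Indeed, embed $X$ equivariantly in a projective space. The Chow forms of our cycles are weight vectors in one finite-dimensional $G$-module, and each shift raises the weight by a positive multiple of a positive root.

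Every component $Y$ of the final cycle is stable under the connected groups $U_\alpha$ for $\alpha\in A$. By (b), a general real translate of $\Omega$ meets $Y$ in at most one point, which must be real. So it suffices to show that a finite set $\mathcal Y\subset\mathcal C$ is fully real if the set $\mathcal Y'$ of components of the $\alpha$-shifts of its members is.

For $Y\in\mathcal Y$, let $\mathcal S_Y\subset X\times\PP^1$ be the closure of the family $x_\alpha(t)Y$. It is real and flat over $\PP^1$. By (a) its fibre over $\infty$ is generically reduced, so $\mathcal S_Y\to\PP^1$ is smooth on a dense open subset of that fibre. Choose a general $g$ in the open set given for $\mathcal Y'$. Then $g\Omega$ meets the fibre transversally in $[Y]\cdot[\Omega]$ real points of this smooth locus. By the implicit function theorem, for large real $t$ and real $g'$ near $g$, the intersection $x_\alpha(t)Y\cap g'\Omega$ contains $[Y]\cdot[\Omega]$ real points. Fix one $t$ that serves for all $Y\in\mathcal Y$. For general $g'$ these intersections have no other points, so the elements $x_\alpha(-t)g'$ supply the required open set.
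\end{proof}

We need three facts about the action of $T$. The first is standard.
\begin{enumerate}
\item[(F1)] If $S\subset T$ is a subtorus with centralizer $L$, then each component of the fixed locus $X^S$ is the $L$-orbit of a $T$-fixed point. It is a flag manifold of $L$, and is the full flag manifold when $P=B$.
\item[(F2)] The irreducible $T$-stable curves, or \emph{$T$-curves}, in $G/B$ are the closures of the sets $vU_{-\gamma}B/B$, where $\gamma$ and $v\gamma$ are positive roots. Such a curve joins $v$ to $vs_\gamma$. Its class is $\gamma^\vee$, meaning that its intersection numbers with the Schubert divisors are the coefficients of $\gamma^\vee$ in the simple coroots. The $T$-curves in $G/P$ are images of these~\cite[\S\S3--4]{FW}. In particular, $T$-curves are real and finite in number.
\item[(F3)] Suppose that $t\neq0$, and that $y$ and $x_\alpha(t)y$ are both fixed by a subtorus $S$ on which $\alpha$ is nontrivial. Then $U_\alpha$ fixes $y$. This holds because $x_\alpha(t)y=hx_\alpha(t)y=x_\alpha(\alpha(h)t)y$ for all $h\in S$.
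\end{enumerate}

\section{Schubert Divisors}

When all roots have the same length, we call them short.

\begin{thm}\label{thm:curves}
Let $\Omega\subset X$ be a Schubert divisor. If $G$ is not of type $G_2$, then the set of all $T$-curves is fully real for $\Omega$. In type $G_2$, the set of Richardson curves is fully real for $\Omega$.
\end{thm}

By Corollary~\ref{cor:criterion}, this gives Theorem~A(1) when $c(G)=1$. The preimage of $\Omega$ in $G/B$ is a Schubert divisor, and $T$-curves and Richardson curves in $X$ are images of such curves in $G/B$. So we assume that $P=B$ in this section.

\begin{proof}[Proof of Theorem~\ref{thm:curves} outside type $G_2$]
We apply Lemma~\ref{lem:shift} with $A$ the set of short positive roots. Let $C$ be the closure of $vU_{-\gamma}B/B$ as in (F2), and put $\beta=v\gamma$. The torus $(\ker\beta)^\circ$ fixes $C$ pointwise.

We first verify (a). If $\alpha=\beta$, then $C$ is its own shift. Otherwise, apply (F1) to $S=(\ker\alpha\cap\ker\beta)^\circ$. The curve and its shift lie in the full flag manifold of a group $L$ of type $A_1\times A_1$, $A_2$, or $B_2$, where their common class is a positive coroot of $L$. If its coefficients are at most $1$, then no effective cycle in this class has a multiple component.

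The only other case is the coroot of the nonsimple short root of $B_2$. Then $\beta$ is short, so $\alpha$ and $\beta$ are orthogonal short roots. The class has coefficients $(2,1)$, where the first is the degree of the image in the quadric $Q\subset\PP^4$. The coordinates of $\PP^4$ are indexed by the weights $0,\pm\alpha,\pm\beta$. With suitable scaling, the image of $C$ is the conic
$$
 z_\alpha=z_{-\alpha}=0,\qquad z_0^2=z_\beta z_{-\beta}.
$$
The element $x_\alpha(t)$ fixes the vectors of weights $\pm\beta$, and adds $t$ times the vector of weight $\alpha$ to the vector of weight $0$. It carries the conic to
$$
 z_0=z_\alpha/t,\qquad z_{-\alpha}=0,\qquad z_\alpha^2/t^2=z_\beta z_{-\beta}.
$$
As $t\to\infty$ this tends to a pair of distinct lines. A multiple component of the shift of $C$ would have class $(1,0)$ and would give a double line in $Q$. This proves (a).

For (b), suppose that $C$ is stable under $U_\alpha$ for all $\alpha\in A$. By (F3), $U_\alpha$ fixes $C$ pointwise when $\alpha\neq\beta$. It then fixes $v$, so $v^{-1}\alpha>0$. Since also $v^{-1}\beta>0$, we have $v^{-1}A=A$. Hence the closure $C'$ of $U_{-\gamma}B/B$ is fixed pointwise by $U_\alpha$ for all $\alpha\in A\setminus\{\gamma\}$.

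Suppose that $\gamma$ is short. If it is not simple, write $\gamma=\alpha+\delta$ with $\alpha$ and $\delta$ positive roots. A root that is the sum of two long roots is long, so we may assume $\alpha\in A$. Now $[e_{-\gamma},e_\alpha]$ is a nonzero multiple of $e_{-\delta}$. Thus $\operatorname{Ad}(x_{-\gamma}(-z))e_\alpha\notin\operatorname{Lie}B$ for $z\neq0$, and $U_\alpha$ does not fix $x_{-\gamma}(z)B\in C'$. This contradiction shows that $\gamma$ is simple.

Suppose that $\gamma$ is long. Every $U_\alpha$ with $\alpha\in A$ fixes $s_\gamma\in C'$, so $s_\gamma A=A$. Hence $\gamma$ is orthogonal to $\sigma=\sum_{\alpha\in A}\alpha$. The reflection in a simple root $\alpha_i$ permutes $A\setminus\{\alpha_i\}$, so $(\alpha_i,\sigma)$ is zero if $\alpha_i$ is long and positive if $\alpha_i$ is short. Therefore $\gamma$ is a combination of long simple roots. In types $B_n$, $C_n$, and $F_4$, these generate a root system of type $A$.

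In both cases the coefficients of $\gamma^\vee$ are at most $1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves} in type $G_2$]
Let $\alpha_1$ be the short simple root and $\alpha_2$ the long one, with reflections $s_i$ and corresponding subgroups $H_i\cong SL_2$. The divisor $\Omega$ belongs to a fundamental representation $V$ of highest weight $\omega$, which has an invariant symmetric form. The real translates of $\Omega$ are the preimages under $X\to\PP(V)$ of the hyperplanes $y^\perp$, for $y$ a real point of the closed orbit in $\PP(V)$.

Since the Weyl group is dihedral, a Richardson curve joins some $v$ to $vs_i$ or to $s_iv$. In the first case its class is a simple coroot. In the second it is the orbit $H_iv$, and it maps isomorphically onto a rational normal curve of degree $|\langle v\omega,\alpha_i^\vee\rangle|$, or to a point. Curves of degree at most $1$ need no attention. It suffices to find one real $y$ for which $y^\perp$ meets each of the others in distinct real points, as this is an open condition.

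If $\dim V=7$, then $v\omega$ is a short root. The only curve of degree more than $1$ is the conic in the span $V'$ of the weights $\alpha_1,0,-\alpha_1$. The closed orbit is the whole quadric of null vectors, and $V'^\perp$ has signature $(2,2)$. So a real null vector $y$ may have any real projection to $V'$, and we choose one that cuts the conic in two real points.

If $V$ is the Lie algebra $\g$, then $v\omega$ is a long root. Grade $\g$ by the coefficient of $\alpha_2$, and let $\theta$ be the highest root. Then $\g_{\pm2}=\C e_{\pm\theta}$ is fixed by $H_1$, and each of $\g_{\pm1}$ is the $H_1$-module of binary cubics. There are three curves to consider: the twisted cubics $C_\pm\subset\PP(\g_{\pm1})$ and the conic $H_2[e_{\alpha_2}]$.

Let $\zeta\in H_1(\R)$ be the rotation of order $3$. The real cubics fixed by $\zeta$ are the forms $\operatorname{Re}\,\lambda(x_1+ix_2)^3$ with $\lambda\in\C$, and each nonzero one has three distinct real zeroes. Choose a nonzero real $f\in\g_1$ fixed by $\zeta$, and put
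$$
 y\ =\ \exp(t\ad e_\theta)\exp(\ad f)\,e_{-\theta}\qquad(t\in\R).
$$
This vector is fixed by $\zeta$. The maps $\ad e_{\mp\theta}\colon\g_{\pm1}\to\g_{\mp1}$ are bijective. Hence its component $y_{-1}=[f,e_{-\theta}]$ is nonzero, and so is $y_1=\frac16(\ad f)^3e_{-\theta}+t[e_\theta,y_{-1}]$ for suitable $t$. Thus $y^\perp$ meets each of $C_\pm$ in three distinct real points.

This property is preserved by $H_1(\R)$, so we may assume that $(y,e_{-\alpha_2})\neq0$. Now replace $y$ by $x_{\alpha_1}(s)y$ with $s$ real. This leaves $(y,e_{-\alpha_2})$ unchanged. On the other hand $(y,e_{\alpha_2})$, as a function of $s$, is the cubic on $C_+$ in an affine coordinate, so it takes both signs. Up to fixed nonzero factors, these two numbers are the extreme coefficients of the quadratic that $y$ defines on the conic. For suitable $s$ those coefficients have opposite signs, and the quadratic has two distinct real zeroes.
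\end{proof}

\section{The Simply Laced Groups}

\begin{thm}\label{thm:surfaces}
Let $G$ have type $A$, $D$, or $E$, and let $\Omega\subset X=G/P$ be a Schubert variety of codimension $2$. Every finite set of irreducible real $T$-stable surfaces is fully real for $\Omega$.
\end{thm}

With Theorem~\ref{thm:curves} and Corollary~\ref{cor:criterion}, this completes the proof of Theorem~A(1). We first describe the surfaces. Write $\Fl\subset\PP^2\times\PP^2$ for the flag threefold $a_1b_1+a_2b_2+a_3b_3=0$, and $\Fl^{\!\!*}$ for the open set where all six coordinates are nonzero.

\begin{lemma}\label{lem:surfaces}
In these types, an irreducible $T$-stable surface $Y\subset X$ has a dense orbit $Y^\circ$. Let $S$ be the identity component of its stabilizer. The component of $X^S$ containing $Y$ is either $Y$ itself or a copy of $\Fl$. In the second case $Y$ is a divisor in $\Fl$ of bidegree at most $(1,1)$. If $Y$ is not real, then $Y^\circ\subset\Fl^{\!\!*}$.
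\end{lemma}

\begin{proof}
By (F2) there are finitely many orbits of dimension at most $1$, so $Y$ has a dense orbit and $S$ has codimension $2$. The centralizer of $S$ is simply laced of semisimple rank at most $2$. By (F1) the component is a real subvariety isomorphic to $\PP^1\times\PP^1$, $\PP^2$, or $\Fl$. In the first two cases it equals $Y$. In the third, if a coordinate vanishes on $Y^\circ$, then $Y$ is the real divisor which that coordinate defines. Otherwise $Y^\circ\subset\Fl^{\!\!*}$, and $a_1b_1/a_2b_2$ is constant on $Y^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
We apply Lemma~\ref{lem:shift} with $A$ the set of all positive roots. A surface as in (b) is $B$-stable, so it is a Schubert variety, and (b) holds by the duality of Schubert classes.

For (a), let $Y$ be real, and let $Y^\circ$ and $S$ be as in Lemma~\ref{lem:surfaces}. We may assume that $Y$ is not $U_\alpha$-stable. If $\alpha$ is trivial on $S$, then $U_\alpha$ preserves the component of $X^S$ containing $Y$, which must be $\Fl$. The shift is a real divisor there of bidegree at most $(1,1)$. Its components have multiplicity $1$ and distinct bidegrees, so each is real.

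Now suppose that $\alpha$ is nontrivial on $S$. By (F3), the map $(t,y)\mapsto x_\alpha(t)y$ is injective on $\C\times Y^\circ$. The image of $\C^\times\times Y^\circ$ is a single $T$-orbit, whose closure is a real threefold $Z$. So $t$ is a rational $T$-eigenfunction on $Z$ of weight $\alpha$, and the closure of the family $x_\alpha(t)Y$ is the closure of its graph.

Let $Y'\subset Z$ be a component of the shift. It contains a fixed point $v$, and we work in the chart $O_v$. Consider $\alpha$ and the weights of the coordinates that do not vanish identically on $Z$. They are trivial on the stabilizer of the dense orbit, so they lie in a root subsystem of rank $3$. This has type $A_3$, $A_2\times A_1$, or $A_1\times A_1\times A_1$. In each of these, any three independent roots form a basis of the root lattice.

Since $Y'$ has a dense orbit, there are coordinates $z_1,z_2$ with independent weights that do not vanish identically on $Y'$. Choose a third coordinate $z_3$, not identically zero on $Z$, so that the three weights are independent. Then $z_3$ vanishes on $Y'$, as $\dim Y'=2$. Eigenfunctions of equal weight on $Z$ are proportional. Hence $t$, and each coordinate that is not identically zero on $Z$, is a constant multiple of a Laurent monomial $z_1^iz_2^jz_3^k$. The basis property gives $k\in\{-1,0,1\}$. For a coordinate we cannot have $k=-1$, since its product with $z_3$ vanishes on $Y'$.

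It follows that $(z_1,z_2,z_3)$ is a real isomorphism from the part of $Z\cap O_v$ where $z_1z_2\neq0$ onto $(\C^\times)^2\times\C$, and that $Y'$ is the closure of $\{z_3=0\}$. So $Y'$ is real. Its multiplicity in the shift is the order of the pole of $t$ along $z_3=0$, which is at most $1$.
\end{proof}

\section{Rational Curves in Flag Manifolds}

For an effective class $d\in H_2(X,{\mathbb Z})$, put $|d|=c_1(X)\cdot d$. The space $\mathcal M_d$ of maps $\PP^1\to X$ of class $d$ is smooth of dimension $\dim X+|d|$. Let $\Omega_1,\ldots,\Omega_r$, with $r\geq1$, be Schubert varieties of positive codimensions $c_j$, and suppose that $|w|-|u|+|d|=c_1+\cdots+c_r$. We count the $f\in\mathcal M_d$ with
\begin{equation}\label{eq:quantum}
 f(0)\in X^u,\qquad f(\infty)\in X_w,\qquad f(z_j)\in g_j\Omega_j\quad(j=1,\ldots,r).
\end{equation}
Two general translates of Schubert varieties can be moved simultaneously to an opposite pair, so Kleiman's theorem applies with $X^u$ and $X_w$ held fixed. For general $z_j$ and $g_j$ the solutions are nondegenerate. Their number $N$ is the coefficient of $q^d[X^w]$ in the small quantum product $[X^u]*[\Omega_1]*\cdots*[\Omega_r]$; see~\cite[\S10]{FP}. The precise form of Theorem~A(2) is as follows.

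\begin{thm}\label{thm:quantum}
Suppose that $G$ is not of type $G_2$ and that every $c_j\leq c(G)$. Then there are distinct $z_j\in\R^\times$ and elements $g_j\in G(\R)$ for which~\eqref{eq:quantum} has exactly $N$ solutions, all real and nondegenerate.
\end{thm}

\begin{proof}
We first treat a single condition $\Omega$ of codimension $c\leq c(G)$, imposed at the point $1$. There are finitely many triples $(v,v',e)$ with $|v'|-|v|+|e|=c$. For each, Kleiman's theorem shows that
$$
 M\ =\ \{f\in\mathcal M_e\mid f(0)\in X^v,\ f(\infty)\in X_{v'}\}
$$
is empty or has pure dimension $c$. It also shows that for general $g$, the maps $f\in M$ with $f(1)\in g\Omega$ are nondegenerate solutions, with $f(0)\in B^-v$ and $f(\infty)\in Bv'$. We claim that one such $g\in G(\R)$ makes all these maps real, for all triples.

Each component $M_0$ of $M$ is preserved by $T$ and by the group $\C^\times$ of rescalings of $\PP^1$. Let $Y$ be the closure of $\{f(1)\mid f\in M_0\}$. If $\dim Y<c$, then a general $g\Omega$ misses $Y$. Otherwise $Y$ has a dense $T$-orbit $Y^\circ$, by (F2) or Lemma~\ref{lem:surfaces}, and a general $g\Omega$ meets $Y$ only in $Y^\circ$. Suppose that $f\in M_0$ and $y=f(1)\in Y^\circ$. The orbit $Tf$ has dimension at least $c$, so it is the unique open $T$-orbit in $M_0$. Rescaling commutes with $T$ and therefore preserves this orbit. Thus
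$$
 f(z)\ =\ \eta(z)\,y
$$
for a cocharacter $\eta$ of $T/T_y$, where $T_y$ is the stabilizer of $y$. This quotient is a split torus, so $f$ is real whenever $y$ is.

We next check that $Y$ is real. This is clear if $c=1$, and also if $e=0$, when $Y$ is a Richardson variety. In the remaining case $\eta$ is nontrivial. If $Y$ is not real, then $y\in\Fl^{\!\!*}$ by Lemma~\ref{lem:surfaces}. Write $\eta(z)=\operatorname{diag}(z^{n_1},z^{n_2},z^{n_3})$. The class of the map $z\mapsto\eta(z)y'$ is the same for all $y'\in\Fl^{\!\!*}$. At $z=0$, its nonzero coordinates are the $a_i$ with $n_i$ minimal and the $b_i$ with $n_i$ maximal. These index sets are disjoint, so they determine a single $T$-orbit, which is that of $f(0)$. The same argument applies at $\infty$. All these maps therefore lie in $M$, which contradicts $\dim M=2$.

The claim now follows from Theorem~\ref{thm:curves} or Theorem~\ref{thm:surfaces}, applied to the finitely many varieties $Y$ of dimension $c$.

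Let $h_j\in G(\R)$ be given by the claim for $\Omega_j$. Consider all sequences $u=v_0,v_1,\ldots,v_r=w$ and $e_1+\cdots+e_r=d$ with $|v_j|-|v_{j-1}|+|e_j|=c_j$, together with maps $f_j\in\mathcal M_{e_j}$ satisfying
$$
 f_j(0)\in X^{v_{j-1}},\qquad f_j(1)\in h_j\Omega_j,\qquad f_j(\infty)\in X_{v_j}.
$$
Expanding the quantum product one factor at a time shows that there are $N$ such tuples $(f_1,\ldots,f_r)$, and by the claim they are real. Near each of them consider the system
$$
 f_1(0)\in X^u,\quad f_r(\infty)\in X_w,\quad f_j(1)\in h_j\Omega_j,\quad f_{j+1}(0)=\tau(\epsilon)f_j(\infty),
$$
with the last equations written in the form~\eqref{eq:glue}. The tuple is a nondegenerate solution at $\epsilon=0$, so it continues to a real nondegenerate solution for small $\epsilon>0$.

Fix such an $\epsilon$ and put $g_j=\tau(\epsilon)^{-j}h_j$. The maps $\tau(\epsilon)^{-j}f_j$ glue to a map $f\colon\Gamma\to X$, where $\Gamma$ is a chain of $r$ projective lines. Mark the point $0$ on the first line, $1$ on every line, and $\infty$ on the last. Then $\Gamma$ is a real point of the smooth variety $\overline M_{0,r+2}$, and we have $N$ real nondegenerate solutions of~\eqref{eq:quantum} with domain $\Gamma$.

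Since $TX$ is globally generated, $H^1(\Gamma,f^*TX)=0$. The scheme of maps from fibres of the universal curve to $X$ is therefore smooth over $\overline M_{0,r+2}$ at these solutions. By the implicit function theorem, they persist as $N$ real solutions when $\Gamma$ is replaced by a nearby smooth real pointed curve and the $g_j$ by nearby real elements. For general such choices there are no others.
\end{proof}

\section{Conditions of Higher Codimension?}

One would like to know, for each $G/P$, whether every Schubert problem is fully real. Theorem~A falls short of this when three or more conditions have codimension greater than $c(G)$, and we have not been able to settle the question even for $SL_n$.

Theorem~\ref{thm:induction} and Corollary~\ref{cor:criterion} hold in every codimension. What is missing is control of the shifts. A $T$-stable threefold need not have a dense orbit, as $\Fl$ shows. The basis property used in Section~4 also fails in rank $4$, since four orthogonal roots of $D_4$ span a sublattice of index $2$. In type $A$, Hodges and Yin~\cite{HY} degenerate an arbitrary problem with three conditions to binomial systems. The exponent matrices can have determinant other than $\pm1$, so full reality does not follow directly from their work.

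Our method leaves two nearer cases undecided. The first is that of conditions of codimension $2$ in types $B$, $C$, and $F_4$. The second is that of rational curves in type $G_2$, which would require $T$-curves other than the Richardson curves treated in Theorem~\ref{thm:curves}.

\end{document}
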